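\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ut}{\underline{t}}
\newcommand{\um}{\underline{m}}
\newcommand{\tp}[1]{{}^{\mathrm t}#1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{An elementary evaluation of the doubling archimedean zeta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

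\begin{abstract}
We give a short proof of Z.~Liu's formula for the archimedean doubling zeta integrals of holomorphic discrete series of $\Sp(2n,\bR)$ of arbitrary vector weight. After an average over the maximal compact subgroup, the integral is evaluated by a linear change of variables. We also correct a normalizing factor $2^n$ in the formula.
\end{abstract}

\maketitle
\tableofcontents

The standard $L$-function of a cuspidal representation of a classical group can be studied by pulling back a Siegel Eisenstein series from a group of twice the size. This is the doubling method of Garrett \cite{Gar84}, B\"ocherer \cite{Boc85} and Piatetski-Shapiro--Rallis \cite{PSR87}. To compare a $p$-adic $L$-function built in this way with the predictions of Coates and Perrin-Riou \cite{CPR89}, one needs the exact value of a local integral at infinity. The section in this integral is obtained from the holomorphic section by differential operators.

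For scalar weights the integral was evaluated by Shimura \cite{Shi00} and B\"ocherer--Schmidt \cite{BS00}. Garrett \cite{Gar08} treated certain vector weights on unitary groups, and Pitale--Saha--Schmidt \cite{PSS18} treated symplectic representations containing a one-dimensional $K$-type, with a different section. For the section of \cite{Liu20} and arbitrary vector weights, the problem was solved by Liu \cite{Liu19}. That proof uses the Weil representation, the Kashiwara--Vergne decomposition \cite{KV78}, a comparison of three pluri-harmonic polynomials, Harish-Chandra's formal degrees and the Weyl dimension formula. Eischen--Liu \cite{EL20} extended the method to unitary groups. Pullback formulas with exact constants, for differential operators defined by pluri-harmonic polynomials, are due to Ibukiyama \cite{Ibu22} and, in the Hermitian case, to Takeda \cite{Tak25}. The related Parseval--Plancherel formulas for restrictions of scalar holomorphic discrete series are due to Nakahama \cite{Nak23}.

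In this paper we prove Liu's formula by a direct calculation with matrices. Fix integers
\[
t_1\geq\dots\geq t_n\geq k\geq n+1,
\]
and put $\ut=(t_1,\dots,t_n)$ and $|\ut|=\sum_jt_j$. Let $Z_\infty(f_{k,\ut},v^\vee_{\ut},v_{\ut})$ be the zeta integral of \cite{Liu19} for the holomorphic discrete series $\cD_{\ut}$ of weight $\ut$. Its definition is recalled in \S\ref{sec:def}.

\begin{thmintro}[Theorem~\ref{thm:main}]
\[
Z_\infty\left(f_{k,\ut},v^\vee_{\ut},v_{\ut}\right)
=\frac{i^{-|\ut|+nk}\,2^{-2|\ut|-nk+2n^2+3n}\,\pi^{-|\ut|+nk+\frac{3n^2+n}{2}}}{\Gamma_{2n}(k)\,\dim(\GL(n),\ut)}\prod_{j=1}^n\Gamma(t_j-j+k-n).
\]
\end{thmintro}

This is \cite[Theorem 2.4.1]{Liu19} (we refer throughout to the arXiv version), except that $2n^2+2n$ is printed there in place of $2n^2+3n$. Thus the printed formula is exact for the Haar measure $2^{-n}dg$, but it is too small by $2^n$ for the measure $dg$ specified there and used here. Remark~\ref{rmk:two} checks this by hand in the simplest case. The factor depends on neither $k$ nor $\ut$, so the agreement with Coates--Perrin-Riou found in \cite{Liu19} is unaffected.

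Here is the idea of the proof. The section $f_{k,\ut}$ is a Taylor coefficient of an explicit function of an $n\times n$ matrix $w$. After averaging over the maximal compact subgroup, the matrix coefficient of $\cD_{\ut}$ can be absorbed into $w$. The zeta integrals for all $\ut$ then become Taylor coefficients of the single function
\[
\Psi(w)=\int_{\Sym(n,\bC)}\det\begin{pmatrix}1-\tp{w}&\bar\beta\\-\beta&1-w\end{pmatrix}^{-k}[d\beta].
\]
Here $\beta$ is a coordinate on the symmetric space in which the invariant measure $[d\beta]$ is a Lebesgue measure. A linear substitution in $\beta$ therefore gives $\Psi(w)=\Psi(0)\det(1-w)^{n+1-2k}$, and the gamma factors in the theorem come from the Taylor coefficients of this power of a determinant. From representation theory we need only the standard model of $\cD_{\ut}$ and Schur's lemma for $\U(n)$.

Several ingredients are known, and we include their short proofs. The coordinate $\beta$ is the symplectic duality map of Di Scala--Loi \cite{DL08}. The value $\Psi(0)$ is an integral of Hua \cite{Hua63}. The Taylor coefficients of $\det(1-w)^{-\nu}$ belong to the theory of the gamma function of a cone \cite{FK94}. Generating series for differential operators on Siegel modular forms appear in \cite{Ibu20}, and Schur's lemma is applied to archimedean doubling integrals in \cite{Gar08}. What we add is the reduction to $\Psi$ in Proposition~\ref{prop:reduce} and its evaluation in Proposition~\ref{prop:Psi}.

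\medskip
\noindent\textbf{Notation.}
We write $x^*=\tp{\bar x}$ and $\|x\|$ for the operator norm. Identity matrices are written $1$. Put
\[
\Gamma_l(s)=\pi^{l(l-1)/4}\prod_{j=0}^{l-1}\Gamma\left(s-\tfrac j2\right).
\]
Let $G=\Sp(2n,\bR)$ and $H=\Sp(4n,\bR)$ be defined by the form $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $Q_H\subset H$ be the standard Siegel parabolic subgroup. For $g_l=\left(\begin{smallmatrix}a_l&b_l\\c_l&d_l\end{smallmatrix}\right)$ set, in $n\times n$ blocks,
\[
\iota(g_1,g_2)=\begin{pmatrix}a_1&0&b_1&0\\0&a_2&0&b_2\\c_1&0&d_1&0\\0&c_2&0&d_2\end{pmatrix},\qquad
S_H=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&1&1&0\\1&0&0&1\end{pmatrix}.
\]
The maximal compact subgroup $K\subset G$ consists of the matrices $\kappa_u=\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$ with $u=a+ib\in\U(n)$. The Haar measure $dg$ gives $K$ volume $1$ and induces $\det(y)^{-n-1}dx\,dy$ on the Siegel upper half space $G/K=\{x+iy\}$. Here $dx=\prod_{i\leq j}dx_{ij}$, and likewise for any real symmetric variable.

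Let $\fc=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$, of size $2n$ or $4n$ according to context. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ we always write
\[
g^{\fc}=\fc^{-1}g\,\fc=\begin{pmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{pmatrix},\qquad
\alpha=\frac{a+d+i(b-c)}2,\quad\beta=\frac{b+c+i(a-d)}2.
\]
Then $\alpha\alpha^*=1+\beta\beta^*$ and $\kappa_u^{\fc}=\diag(u,\bar u)$.

\section{Reducing to an integral over symmetric matrices}

\subsection{The section and the matrix coefficient}\label{sec:def}
Put $m_j=t_j-k$ for $j\leq n$, $m_{n+1}=0$, and $|\um|=|\ut|-nk$. With $\det_j$ the upper left $j\times j$ minor, define\footnote{This is the polynomial $\mathfrak Q_{k,\ut}$ of \cite[\S1.1]{Liu19}, where the last exponent $t_n-k$ is misprinted as $k-t_n$.}
\[
\Delta(x)=\prod_{j=1}^n{\det}_j(x)^{m_j-m_{j+1}}.
\]
Let $\rho$ be the irreducible representation of $\GL(n,\bC)$ of highest weight $(m_1,\dots,m_n)$. Let $\chi$ be its character and $d_{\ut}=\dim(\GL(n),\ut)$ its dimension. Choose a $\U(n)$-invariant inner product and a unit highest weight vector $e$. Then $\Delta(x)=(\rho(x)e,e)$, as one sees by writing a generic $x$ as a lower triangular matrix times an upper triangular one. By Schur's lemma, $\int_{\U(n)}\rho(u)T\rho(u)^{-1}du=d_{\ut}^{-1}\Tr T$ for every operator $T$. Taking for $T$ the orthogonal projection onto $\bC e$, and then $\rho(x)$, gives
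\begin{equation}\label{eq:schur}
\int_{\U(n)}\Delta(xv)\Delta(v^{-1}y)\,dv=\frac{\Delta(xy)}{d_{\ut}},\qquad
\int_{\U(n)}\Delta(uxu^{-1})\,du=\frac{\chi(x)}{d_{\ut}}.
\end{equation}

The holomorphic section on $H$ is $f_k\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)=\det(Ci+D)^{-k}$. For $w\in M_n(\bC)$ put
\[
\sigma_w=\begin{pmatrix}0&w\\\tp{w}&0\end{pmatrix},\qquad
\mu(w)=\fc\begin{pmatrix}0&\sigma_w\\0&0\end{pmatrix}\fc^{-1}=\sum_{i,j}w_{ij}\,\mu_{ij}.
\]
The elements $\mu_{ij}\in(\operatorname{Lie}H)_{\bC}$ commute and act on functions by right differentiation. They are the entries of the matrix $\widehat\mu^+_{H,0}$ of \cite{Liu19}. The section and the zeta integral are
\begin{equation}\label{eq:def}
f_{k,\ut}=\Delta\left(\frac{(\mu_{ij})}{4\pi i}\right)f_k,\qquad
Z_\infty\left(f_{k,\ut},v^\vee_{\ut},v_{\ut}\right)=\int_Gf_{k,\ut}\left(S_H^{-1}\iota(g,1)\right)\langle g\cdot v^\vee_{\ut},v_{\ut}\rangle\,dg.
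\end{equation}
Here $v_{\ut}$ is a highest weight vector of the lowest $K$-type of $\cD_{\ut}$, and $v^\vee_{\ut}$ is the dual vector, with $\langle v^\vee_{\ut},v_{\ut}\rangle=1$.

In its standard model (cf.\ \cite[Chapter VI]{Kna86}), $\cD_{\ut}$ consists of holomorphic functions $\varphi$ on the domain $\{z\in\Sym(n,\bC):\|z\|<1\}$, with values in the space of $\rho$, and
\[
(g^{-1}\cdot\varphi)(z)=({\det}^k\otimes\rho)(\alpha+\beta z)^{-1}\,\varphi\left((\bar\beta+\bar\alpha z)(\alpha+\beta z)^{-1}\right).
\]
The lowest $K$-type is the space of constants, and the projection onto it is evaluation at $0$. So we may take $v_{\ut}=e$ and $\langle v^\vee_{\ut},\varphi\rangle=(\varphi(0),e)$, which gives
\begin{equation}\label{eq:mc}
\langle g\cdot v^\vee_{\ut},v_{\ut}\rangle=\langle v^\vee_{\ut},g^{-1}\cdot v_{\ut}\rangle=\det(\alpha)^{-k}\Delta(\alpha^{-1}).
\end{equation}

\subsection{A generating function}
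Let $P$ be a polynomial on $M_n(\bC)$, and let $\phi(w)$ be holomorphic near $0$. We write $P(\partial)\phi$ for the \emph{value at $w=0$} of the derivative of $\phi$ obtained by substituting $\partial/\partial w_{ji}$ for $x_{ij}$ in $P(x)$. Thus
\begin{equation}\label{eq:chain}
P(\partial)\,e^{\Tr wx}=P(x),\qquad P(\partial)\big[\phi(awb)\big]=P(b\,\partial\,a)\phi\qquad(a,b\in M_n(\bC)).
\end{equation}

\begin{prop}\label{prop:gen}
For $g\in G$,
\[
f_{k,\ut}\left(S_H^{-1}\iota(g,1)\right)=(4\pi i)^{-|\um|}\,2^{-nk}\,\Delta(\partial)\det M(g,w)^{-k},\qquad
M(g,w)=\begin{pmatrix}\bar\alpha-\tp{w}&\bar\beta w\\-\beta&1-\alpha w\end{pmatrix}.
\]
\end{prop}

\begin{proof}
The function $f_k$ extends to a rational function on $\Sp(4n,\bC)$, regular along $H$. Since $\Delta$ is homogeneous of degree $|\um|$ and invariant under transposition,
\[
f_{k,\ut}(h)=(4\pi i)^{-|\um|}\Delta(\partial)f_k(h\exp\mu(w)).
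\]
Take $h=S_H^{-1}\iota(g,1)$. We have $\iota(g,1)\fc=\fc\,\iota(g^{\fc},1)$ and $\fc^{-1}\binom i1=\sqrt2\binom01$. So the matrix $Ci+D$ attached to $h\exp\mu(w)$ is
\[
\sqrt2\begin{pmatrix}0&1\end{pmatrix}S_H^{-1}\fc\cdot\iota(g^{\fc},1)\begin{pmatrix}\sigma_w\\1\end{pmatrix}
=\begin{pmatrix}i&-1&1&-i\\-1&i&-i&1\end{pmatrix}
\begin{pmatrix}\beta&\alpha w\\\tp{w}&0\\\bar\alpha&\bar\beta w\\0&1\end{pmatrix}
=\begin{pmatrix}1&-i\\-i&1\end{pmatrix}M(g,w).
\]
Its determinant is $2^n\det M(g,w)$.
\end{proof}

\subsection{The Haar measure}
The positive definite elements of $G$ are those for which $\beta$ is symmetric and $\alpha=(1+\beta\bar\beta)^{1/2}$. Write $p_\beta$ for the one attached to $\beta\in\Sym(n,\bC)$. By the Cartan decomposition, $\beta\mapsto p_\beta K$ is a diffeomorphism from $\Sym(n,\bC)$ onto $G/K$. Let $[d\beta]$ be the measure on $G/K$ fixed above, written in this coordinate.

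\begin{prop}[cf.\ \cite{DL08}]\label{prop:flat}
The measure $[d\beta]$ is a constant multiple of Lebesgue measure.
\end{prop}

\begin{proof}
The trace of the upper left block of $(g^{\fc})^{-1}dg^{\fc}$ is the left invariant $1$-form
\[
\theta=\Tr(\alpha^*d\alpha-\tp{\beta}\,d\bar\beta)
\]
on $G$. If a section $G/K\to G$ is multiplied on the right by a smooth function $\kappa_u$, the pullback of $\theta$ changes by the closed form $\Tr(u^{-1}du)=d\log\det u$. Hence the pullback $\omega$ of $d\theta$ to $G/K$ does not depend on the section. Left translations fix $\theta$ and permute the sections, so $\omega$ is $G$-invariant.

On the section $p_\beta$ we have $\alpha^*=\alpha$, so $\Tr(\alpha^*d\alpha)=\frac12d\Tr\alpha^2$ is exact. Therefore $\omega=-\sum_{i,j}d\beta_{ij}\wedge d\bar\beta_{ij}$. Its top exterior power is an invariant volume form with constant coefficient.
\end{proof}

We will not need the constant in this proposition. The normalization of $dg$ enters only through the next integral.

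\begin{prop}[cf.\ \cite{Hua63}]\label{prop:hua}
\[
J(k):=\int_G|\det\alpha|^{-2k}dg=\int_{\Sym(n,\bC)}\det(1+\beta\bar\beta)^{-k}[d\beta]
=2^{\frac{n(n+3)}2}\pi^{\frac{n(n+1)}2}\,\frac{\Gamma_n\left(k-\frac{n+1}2\right)}{\Gamma_n(k)}.
\]
\end{prop}

\begin{proof}
The two integrals agree because $\alpha\alpha^*=1+\beta\beta^*$. For $g=\left(\begin{smallmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{smallmatrix}\right)$ we have $\alpha=\frac12(1+y+ix)y^{-1/2}$, so
\[
J(k)=4^{nk}\iint|\det(1+y+ix)|^{-2k}\det(y)^{k-n-1}dx\,dy.
\]
Recall Siegel's integral \cite[Hilfssatz 37]{Sie35}: for $s>\frac{n-1}2$ and symmetric $z$ with $\operatorname{Re}z>0$,
\[
\int_{T>0}e^{-\Tr Tz}\det(T)^{s-\frac{n+1}2}dT=\Gamma_n(s)\det(z)^{-s}.
\]
It expresses $\det(1+y+ix)^{-k}$ as a Fourier transform in $x$. The Plancherel constant for the pairing $\Tr Tx$ is $(2\pi)^n\pi^{n(n-1)/2}$, so
\[
\int|\det(1+y+ix)|^{-2k}dx=\frac{2^n\pi^{\frac{n(n+1)}2}}{\Gamma_n(k)^2}\int_{T>0}e^{-2\Tr T(1+y)}\det(T)^{2k-n-1}dT.
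\]
Now apply Siegel's integral twice more. Integration in $y$ against $\det(y)^{k-n-1}$ contributes $\Gamma_n(k-\frac{n+1}2)\det(2T)^{\frac{n+1}2-k}$. The remaining integral is $\int e^{-2\Tr T}\det(T)^{k-\frac{n+1}2}dT=2^{-nk}\Gamma_n(k)$. Multiplying these factors gives the result.
\end{proof}

\subsection{Rewriting the zeta integral}
For $\beta\in\Sym(n,\bC)$ and $\|w\|<1$, put
\[
N(\beta,w)=\begin{pmatrix}1-\tp{w}&\bar\beta\\-\beta&1-w\end{pmatrix},\qquad
\Psi(w)=\int_{\Sym(n,\bC)}\det N(\beta,w)^{-k}[d\beta].
\]
The matrix $N(\beta,0)-1$ is skew-Hermitian, so $\|N(\beta,0)^{-1}\|\leq1$. Hence
\[
|\det N(\beta,w)|\geq(1-\|w\|)^{2n}\det N(\beta,0)=(1-\|w\|)^{2n}\det(1+\beta\bar\beta).
\]
By Proposition~\ref{prop:hua}, $\Psi$ is therefore holomorphic on $\|w\|<1$ and may be differentiated under the integral sign. Moreover $\Psi(0)=J(k)$.

\begin{prop}\label{prop:reduce}
The zeta integral converges absolutely, and
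\[
Z_\infty\left(f_{k,\ut},v^\vee_{\ut},v_{\ut}\right)=(4\pi i)^{-|\um|}\,2^{-nk}\,d_{\ut}^{-2}\,\chi(\partial)\Psi.
\]
\end{prop}

\begin{proof}
The ratio $f_{k,\ut}/f_k$ is a continuous function on the compact space $Q_H\backslash H$, so it is bounded. Also $|f_k(S_H^{-1}\iota(g,1))|=2^{-nk}|\det\alpha|^{-k}$, and $|\Delta(\alpha^{-1})|\leq1$ because $\|\alpha^{-1}\|\leq1$. By \eqref{eq:mc} the integrand in \eqref{eq:def} is $O(|\det\alpha|^{-2k})$, so it is integrable. By Proposition~\ref{prop:gen} it equals $(4\pi i)^{-|\um|}2^{-nk}I(g)$, where
\[
I(g)=\det(\alpha)^{-k}\Delta(\alpha^{-1})\,\Delta(\partial)\det M(g,w)^{-k}.
\]

\emph{Step 1: averaging over $K\times K$.} Replacing $g$ by $\kappa_ug\kappa_v$ replaces $(\alpha,\beta)$ by $(u\alpha v,u\beta\bar v)$. Therefore
\[
M(\kappa_ug\kappa_v,w)=\diag(\bar u,u)\,M(g,vwu)\,\diag(\bar v,u^{-1}).
\]
The powers of $\det(uv)$ cancel in $I(\kappa_ug\kappa_v)$, and \eqref{eq:chain} gives
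\[
I(\kappa_ug\kappa_v)=\det(\alpha)^{-k}\,\Delta(v^{-1}\alpha^{-1}u^{-1})\,\Delta(u\,\partial\,v)\det M(g,w)^{-k}.
\]
Integrate in $v$ and then in $u$, using the two polynomial identities \eqref{eq:schur}. The average is
\[
I^\natural(g)=d_{\ut}^{-2}\det(\alpha)^{-k}\,\chi(\partial\,\alpha^{-1})\det M(g,w)^{-k},
\]
and $\int_GI(g)\,dg=\int I^\natural(p_\beta)\,[d\beta]$.

\emph{Step 2: absorbing $\alpha$ into $w$.} Let $g=p_\beta$ and $r=\alpha^{1/2}=(1+\beta\bar\beta)^{1/4}$. Since $\chi(x\alpha^{-1})=\chi(r^{-1}xr^{-1})$, \eqref{eq:chain} gives
\[
I^\natural(p_\beta)=d_{\ut}^{-2}\,\chi(\partial)\big[\det\alpha\cdot\det M(p_\beta,r^{-1}wr^{-1})\big]^{-k}.
\]
We have $\tp{r}=\bar r$. We also have $r\beta=\beta\bar r$, because $(1+\beta\bar\beta)\beta=\beta(1+\bar\beta\beta)$. Hence
\[
\begin{pmatrix}\bar r&0\\0&r^{-1}\end{pmatrix}M(p_\beta,r^{-1}wr^{-1})\begin{pmatrix}\bar r&0\\0&r\end{pmatrix}
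=\begin{pmatrix}1+\bar\beta\beta-\tp{w}&\bar\beta w\\-\beta&1-w\end{pmatrix}
=\begin{pmatrix}1&-\bar\beta\\0&1\end{pmatrix}N(\beta,w).
\]
Taking determinants, the expression in square brackets equals $\det N(\beta,w)$. So
\[
I^\natural(p_\beta)=d_{\ut}^{-2}\,\chi(\partial)\det N(\beta,w)^{-k},
\]
and it remains only to integrate over $\beta$.
\end{proof}

\section{Computing the integral over symmetric matrices}

We use twice the fact that a holomorphic function on $\|w\|<1$ is determined by its values at Hermitian $w$.

\subsection{A linear change of variables}

\begin{prop}\label{prop:Psi}
$\Psi(w)=J(k)\det(1-w)^{-(2k-n-1)}$.
\end{prop}

\begin{proof}
Let $w$ be Hermitian and put $a=(1-w)^{1/2}$, so that $\tp{a}=\bar a$. Substitute $\beta=a\gamma\bar a$ with $\gamma\in\Sym(n,\bC)$. By Proposition~\ref{prop:flat},
\[
[d\beta]=|\det a|^{2(n+1)}[d\gamma]=\det(1-w)^{n+1}[d\gamma].
\]
Also $N(\beta,w)=\diag(\bar a,a)\,N(\gamma,0)\,\diag(\bar a,a)$, which has determinant $\det(1-w)^2\det N(\gamma,0)$. Hence $\Psi(w)=\det(1-w)^{n+1-2k}\Psi(0)$.
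\end{proof}

\subsection{The Taylor coefficient}

\begin{prop}[cf.\ {\cite[Chapter VII]{FK94}}]\label{prop:taylor}
For $\nu>n-1$,
\[
\chi(\partial)\det(1-w)^{-\nu}=d_{\ut}\prod_{j=1}^n\frac{\Gamma(\nu+m_j-j+1)}{\Gamma(\nu-j+1)}.
\]
\end{prop}

\begin{proof}
Let $\mathbb E$ denote the mean over positive definite Hermitian $n\times n$ matrices $y$ for the probability measure proportional to $e^{-\Tr y}\det(y)^{\nu-n}dy$. The measure $\det(y)^{-n}dy$ is invariant under $y\mapsto aya^*$ for $a\in\GL(n,\bC)$. So $\mathbb E\,e^{\Tr wy}=\det(1-w)^{-\nu}$ for Hermitian $w$ with $\|w\|<1$, and hence for all $\|w\|<1$. By \eqref{eq:chain}, \eqref{eq:schur} and the invariance of $\mathbb E$ under unitary conjugation,
\[
\chi(\partial)\det(1-w)^{-\nu}=\mathbb E\,\chi(y)=d_{\ut}\,\mathbb E\,\Delta(y).
\]
Write $y=bb^*$, with $b$ lower triangular and with positive diagonal entries $b_j$. Then $dy$ is proportional to $\prod_jb_j^{2(n-j)+1}db$, and
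\[
\Delta(y)=\prod_jb_j^{2m_j},\qquad\det y=\prod_jb_j^2,\qquad\Tr y=\sum_{i,j}|b_{ij}|^2.
\]
The off-diagonal integrals cancel against the normalizing constant. The integral over $b_j$ is
\[
\int_0^\infty e^{-b_j^2}\,b_j^{2(\nu+m_j-j)+1}\,db_j=\tfrac12\Gamma(\nu+m_j-j+1),
\]
and it is divided by the same integral with $m_j=0$.
\end{proof}

\subsection{The value of the zeta integral}

\begin{thm}\label{thm:main}
For all integers $t_1\geq\dots\geq t_n\geq k\geq n+1$, the integral in \eqref{eq:def} converges absolutely and
\[
Z_\infty\left(f_{k,\ut},v^\vee_{\ut},v_{\ut}\right)
=\frac{i^{-|\ut|+nk}\,2^{-2|\ut|-nk+2n^2+3n}\,\pi^{-|\ut|+nk+\frac{3n^2+n}{2}}}{\Gamma_{2n}(k)\,\dim(\GL(n),\ut)}\prod_{j=1}^n\Gamma(t_j-j+k-n).
\]
\end{thm}

\begin{proof}
Propositions~\ref{prop:reduce}, \ref{prop:Psi} and \ref{prop:taylor}, with $\nu=2k-n-1$, give
\[
Z_\infty\left(f_{k,\ut},v^\vee_{\ut},v_{\ut}\right)=\frac{(4\pi i)^{-|\um|}\,2^{-nk}J(k)}{d_{\ut}}\prod_{j=1}^n\frac{\Gamma(t_j-j+k-n)}{\Gamma(2k-n-j)}.
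\]
The duplication formula $\Gamma(2k-n-j)=2^{2k-n-j-1}\pi^{-1/2}\,\Gamma(k-\frac{n+j}2)\Gamma(k-\frac{n+j-1}2)$ yields
\[
\Gamma_n(k)\prod_{j=1}^n\Gamma(2k-n-j)=2^{2nk-\frac{3n(n+1)}2}\,\pi^{-n^2}\,\Gamma_n\left(k-\tfrac{n+1}2\right)\Gamma_{2n}(k).
\]
So by Proposition~\ref{prop:hua},
\[
\frac{J(k)}{\prod_j\Gamma(2k-n-j)}=\frac{2^{-2nk+2n^2+3n}\,\pi^{\frac{3n^2+n}2}}{\Gamma_{2n}(k)}.
\]
Substituting this and $|\um|=|\ut|-nk$ gives the formula.
\end{proof}

\begin{rmk}\label{rmk:two}
Take $n=1$ and $t_1=k=2$. No differential operator occurs, and the integrand in \eqref{eq:def} is $\frac14|\alpha|^{-4}$. Thus
\[
Z_\infty=\int_0^\infty\!\!\int_{\bR}\frac{4\,dx\,dy}{(x^2+(1+y)^2)^2}=\int_0^\infty\frac{2\pi\,dy}{(1+y)^3}=\pi.
\]
Since $\Gamma_2(2)=\pi/2$, Theorem~\ref{thm:main} gives $\pi$, while the formula printed in \cite{Liu19} gives $\pi/2$. The difference comes from the normalization of the formal degree in \cite[\S2.4]{Liu19}. For $n=1$ the value used there is $(t_1-1)/2\pi$, whereas the formal degree for $dg$ is $J(t_1)^{-1}=(t_1-1)/4\pi$.
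\end{rmk}

\begin{rmk}
The same proof works away from the holomorphic point. For real $\lambda>n-k$, replace $f_k$ by $f_k\cdot|\det(Ci+D)|^{-2\lambda}$ in \eqref{eq:def}. The function $\det(-Ci+D)$ is right invariant under $\exp\mu(w)$, because the lower block of $\fc^{-1}\binom{-i}1$ is zero. So in Proposition~\ref{prop:gen} the function $\det M^{-k}$ is multiplied by
\[
|2^n\det\alpha|^{-2\lambda}\,(\det M/\det\bar\alpha)^{-\lambda},
\]
where the last power is the branch equal to $1$ at $w=0$. The proof of Proposition~\ref{prop:reduce} then produces $2^{-2n\lambda}\det N^{-k-\lambda}$ in place of $\det N^{-k}$. The remaining calculations hold for any real exponent greater than $n$, and the zeta integral equals
\[
(4\pi i)^{-|\um|}\,\frac{2^{-3nk-4n\lambda+2n^2+3n}\,\pi^{\frac{3n^2+n}2}}{\Gamma_{2n}(k+\lambda)\,\dim(\GL(n),\ut)}\prod_{j=1}^n\Gamma(t_j-j+k-n+2\lambda).
\]
\end{rmk}

\end{document}
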